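\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\zero}{\mathbf 0}
\newcommand{\op}{\mathord{\langle}}
\newcommand{\cl}{\mathord{\rangle}}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\Cat}{Cat}

\title[Octant walks ending on an axis or on the diagonal]{Bijections for octant walks ending on an axis or on the diagonal, using pairs of Schnyder woods}
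\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three families of simple walks of length $2r$ are counted by the same product of Catalan numbers: excursions in the quadrant, walks in the octant ending on the axis, and walks in the octant ending on the diagonal. We give new bijections between them which preserve two parameters, the numbers of valleys and of double rises. Because valleys are preserved, the bijections extend to hesitating walks. This proves a conjecture of Courtiel, Fusy, Lepoutre and Mishna: hesitating walks in the octant ending on the thick diagonal form a Baxter family. We also obtain an analogue for vacillating walks, and an involution on each of the three families which exchanges the two parameters. All the bijections rest on a decomposition into two Schnyder woods and two shuffles.
\end{abstract}

\maketitle

\section{Introduction}

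Among the paths with $2r$ steps $\pm1$, as many stay nonnegative as end at height zero. A constraint on the domain can thus be exchanged for a constraint on the endpoint. In dimension two, exchanges of this kind relate walks in the \emph{quadrant} $\{x\ge0,\ y\ge0\}$ to walks in the \emph{octant} $\{x\ge y\ge0\}$. Courtiel, Fusy, Lepoutre and Mishna~\cite{CFLM} established two of them bijectively, one for simple walks and one for hesitating walks, and conjectured another.

We show that these three statements, together with a theorem of Elizalde~\cite{Eliz}, follow from a single finer theorem on simple walks. Throughout, walks start at the origin, and an \emph{excursion} is a walk that ends there.

\subsection{Bijections for 2D simple walks}

A \emph{simple} walk has steps $E,N,W,S$, the four unit steps of the square lattice. We consider three families of simple walks of length $2r$:
\begin{itemize}
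\item $\cE_r$, the excursions in the quadrant;
\item $\cA_r$, the walks in the octant that end on the $x$-axis;
\item $\cD_r$, the walks in the octant that end on the diagonal $x=y$.
\end{itemize}
Each has cardinality $\Cat_r\Cat_{r+1}$, where $\Cat_r$ is the $r$th Catalan number; see \cite{CDV,Bern}, \cite{GB} and \cite{BMM} respectively. A bijection between $\cE_r$ and $\cD_r$ is given in~\cite{Eliz}, and one between $\cE_r$ and $\cA_r$ in~\cite[Theorem~1]{CFLM}.

As usual, we identify a simple walk with the pair $(P,Q)$ of paths whose successive heights are $x+y$ and $x-y$. Writing $U$ and $D$ for up- and down-steps, this means
\[
E=(U,U),\qquad N=(U,D),\qquad S=(D,U),\qquad W=(D,D).
\]
The quadrant becomes $|Q|\le P$, and the octant becomes $0\le Q\le P$.

A \emph{valley} of the walk is a factor $DU$ of $P$, that is, a step in $\{W,S\}$ followed by a step in $\{E,N\}$. An up-step of $Q$ is \emph{escaping} if it starts at a height $h\ge0$ and $Q$ never comes back to height $h$. A \emph{double rise} of the walk is a factor $UU$ of $Q$ whose second step is not escaping. (Walks of $\cE_r$ and $\cD_r$ have no escaping step.) We write $\val$ and $\dr$ for the numbers of valleys and of double rises. Our first result is proved in Section~\ref{sec:simple}.

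\begin{theorem}\label{thm:simple}
For every $r\ge0$, there are explicit bijections between $\cE_r$, $\cA_r$ and $\cD_r$ which preserve both the number of valleys and the number of double rises. They fix the excursions in the octant.
\end{theorem}

For instance, the polynomial $\sum s^{\val}t^{\dr}$ over any of the three families is
\begin{align*}
&3+3(s+t)+st &&\text{for } r=2,\\
&4+12(s+t)+4(s^2+t^2)+26st+4st(s+t) &&\text{for } r=3.
\end{align*}
To our knowledge the equidistribution is new, even for one of the two parameters alone. The symmetry in $s$ and $t$ holds for every $r$, and we explain it by an involution in Section~\ref{sec:narayana}.

\subsection{Bijections for 2D hesitating walks}

A \emph{hesitating} walk of half-length $n$ consists of $n$ pairs of steps. The first step of a pair is in $\{E,N,\zero\}$, the second is in $\{W,S,\zero\}$, and the pair $(\zero,\zero)$ is forbidden; here $\zero=(0,0)$. The walk must lie in the prescribed domain after each of its $2n$ steps. The hesitating excursions of half-length $n$ in the quadrant are counted by $B_{n+1}$~\cite[Proposition~20]{BCFMM}, where
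\[
B_n=\frac{2}{n(n+1)^2}\sum_{k=1}^n\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}
\]
is the $n$th Baxter number.

\begin{theorem}\label{thm:hes}
For every $n\ge0$, there are explicit bijections between the following families of hesitating walks of half-length $n$:
\begin{enumerate}
\item[(i)] excursions in the quadrant;
\item[(ii)] walks in the octant ending on the $x$-axis;
\item[(iii)] walks in the octant ending on the \emph{thick diagonal} $\{x=y\}\cup\{x=y+1\}$.
\end{enumerate}
They preserve $\lceil \ell/2\rceil$, where $\ell$ is the number of nonzero steps. In particular, family \textup{(iii)} has cardinality $B_{n+1}$.
\end{theorem}

That (i) and (ii) are equinumerous was first shown with generating functions~\cite{XZ,BCFMM}. A bijection is given in~\cite[Theorem~3]{CFLM}, and the equality also reflects the branching from $G_2$ to $SL(3)$~\cite{BTWZ}. The link with (iii) is Conjecture~4 of~\cite{CFLM}, where even the equality of cardinalities is left open. We prove Theorem~\ref{thm:hes} in Section~\ref{sec:hes}, and deduce a similar result for vacillating walks.

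Our strategy is as follows. Excursions in the octant encode Schnyder woods~\cite{Boni,BB}, and the reflection of Schnyder woods was put to use for walks in~\cite[Section~5]{CFLM}. We combine this reflection with a cutting operation that involves time reversal. A walk of $\cE_r$ and a walk of $\cD_r$ then split into the same data: two woods and two shuffles. To reach $\cA_r$, we go back and forth between the two splittings, consuming a part of one shuffle each time. No cancellation is involved, and the proofs of the bijections are self-contained.

\section{Fillings of words}\label{sec:fill}

We work with sets whose elements are weighted by monomials in $z,s,t$. We write $\mathcal X\simeq\mathcal Y$ for an explicit weight-preserving bijection. Weights multiply in Cartesian products, and a monomial in front of a set multiplies all its weights. In a disjoint union $\bigsqcup$, the indices range over the nonnegative integers and are part of the data. The symbol $[i>0]$ is $1$ if $i>0$ and $0$ otherwise.

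We use the following criterion for paths $P,Q$ of the same length, where $Q$ has $n$ up-steps:
\begin{equation}\label{eq:compare}
P\ge Q\iff
\parbox{0.62\textwidth}{$P$ has at least $n$ up-steps and, for each $q\le n$, it has at most as many down-steps before its $q$th up-step as $Q$ has before its own $q$th up-step.}
\end{equation}
Indeed, both sides say that the $q$th up-step of $P$ comes no later than that of $Q$.

\subsection{Peeling and the mirror}

A \emph{labelled tree} is a rooted plane tree with a nonnegative integer on each node. If the root of $T$ has label $i$ and subtrees $T_1,\dots,T_j$, the \emph{code} of $T$ is the word of brackets
\[
\code(T)=\cl^{\,i}\ \code(T_1)\cdots\code(T_j)\ \op .
\]
Let $\omega$ be a word on $\{a,b\}$, and attach a labelled tree to each of its letters $a$. Replace each $a$ by the code of its tree, and each $b$ by $\cl$. If the resulting word of brackets is balanced, we call the assignment a \emph{filling} of $\omega$, and this word its code. The set of fillings of $\omega$ is denoted by $\Fill(\omega)$. The \emph{size} $|F|$ of a filling $F$ is its number of nodes, and its weight is
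\[
\wt(F)=z^{|F|}\;s^{\#\{\text{nodes with a positive label}\}}\;t^{\#\{\text{nodes with a child}\}}.
\]
A code cannot begin with $\cl$ or end with $\op$. Hence a nonempty word that has a filling begins with $a$ and ends with $b$, and so contains a factor $ab$.

\begin{lemma}[Peeling]\label{lem:peel}
For all words $\omega,\omega'$,
\[
\Fill(\omega\,ab\,\omega')\simeq\bigsqcup_{i,j}z\,s^{[i>0]}t^{[j>0]}\,\Fill(\omega\,b^ia^j\,\omega').
\]
\end{lemma}

\begin{proof}
Consider the tree attached to the displayed $a$. Let $i$ be the label of its root and $j$ the number of its subtrees. Delete the root, and attach the subtrees, in order, to the letters of $a^j$. The code loses one factor $\op\cl$, which does not affect whether it is balanced. Knowing $i$ and $j$, we can restore the root.
\end{proof}

Let $\omega^*$ be obtained by reading $\omega$ backwards and exchanging $a$ and $b$. Thus $(b^ia^j)^*=b^ja^i$, and each factor $ab$ of $\omega$ corresponds to a factor $ab$ of $\omega^*$.

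\begin{lemma}[Mirror]\label{lem:mirror}
There is an explicit involution $\mu$ on fillings which maps $\Fill(\omega)$ to $\Fill(\omega^*)$ for every $\omega$, and exchanges $s$ and $t$ in the weight.
\end{lemma}

\begin{proof}
We let $\mu$ fix the empty filling, and define it by induction on the size through the following rule:
\begin{quote}
if peeling $F$ at a factor $ab$ gives $(i,j,F')$, then peeling $\mu(F)$ at the corresponding factor of $\omega^*$ gives $(j,i,\mu(F'))$.
\end{quote}
By Lemma~\ref{lem:peel}, each choice of a factor determines a candidate for $\mu(F)$. We check that all choices agree. Two factors $ab$ are disjoint, so the two peelings commute; performing both gives pairs $(i,j)$, $(i',j')$ and a filling $F''$. By the rule for smaller sizes, either candidate gives $(j,i)$, $(j',i')$ and $\mu(F'')$ when peeled at the two corresponding factors. Hence the candidates are equal.

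Applying the rule twice shows by induction that $\mu(\mu(F))=F$. The statement on weights follows by induction from Lemma~\ref{lem:peel}.
\end{proof}

\subsection{Walks ending on the axis as fillings}

An \emph{arch} of a path is a portion between two consecutive visits to height $0$. Dyck paths correspond to plane forests in the classical way: an arch $UQ'D$ gives a tree whose root has the trees of $Q'$ as subtrees. The up-steps correspond to the nodes, taken in preorder.

\begin{lemma}\label{lem:encode}
Let $m\ge0$. Give the weight $z^{(n-m)/2}s^{\val}t^{\dr}$ to a simple walk of length $n$ in the octant ending at $(m,0)$. The set of these walks, over all lengths $n$, is in weight-preserving bijection with
\[
\bigsqcup_{e,\,i_1,j_1,\dots,i_m,j_m,\,d}\ \Big(\prod_{l=1}^m s^{[i_l>0]}t^{[j_l>0]}\Big)\,
\Fill\big(a^e\,b^{i_1}a^{j_1}\cdots b^{i_m}a^{j_m}\,b^d\big).
\]
\end{lemma}

\begin{proof}
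Both $P$ and $Q$ end at height $m$, so they have the same number of up-steps. Label the $q$th up-step of $Q$ by the length of the run of down-steps of $P$ just before the $q$th up-step of $P$. Let $d$ be the length of the final run of down-steps of $P$. The labels and $d$ determine $P$.

Write $Q=Q_0\,U\,Q_1\cdots U\,Q_m$, where the $Q_l$ are Dyck paths; the displayed steps are the escaping ones. Let $i_1,\dots,i_m$ be their labels. The paths $Q_0,Q_1,\dots,Q_m$ give labelled forests with, say, $e,j_1,\dots,j_m$ trees, and with $(n-m)/2$ nodes in total. Attach these trees, in order, to the letters $a$ of the word in the statement.

The resulting word of brackets is obtained by reading $Q$, writing $\cl^{\,i}$ for an up-step with label $i$ and $\op$ for a down-step, and appending $\cl^{\,d}$. By~\eqref{eq:compare}, it is balanced if and only if $P$ has as many down-steps as $Q$ and $P\ge Q$. The construction is therefore bijective.

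Valleys correspond to positive labels, whether on nodes or on escaping steps. The second step of a double rise is either the first child of a node, or the first root in some $Q_l$ with $l\ge1$; conversely, each such step ends a double rise. This gives the weights.
\end{proof}

A filling of a word $a^eb^d$ is called a \emph{wood}. By the case $m=0$, woods encode the excursions in the octant. Here $e$ is the number of arches of $Q$, and $d$ is the length of the last descent of $P$. The only wood with $e=0$ or $d=0$ is the empty one.

For $m=0$, this labelled forest is the one through which Bernardi and Bonichon~\cite{BB} encode Schnyder woods. Our map $\mu$ is modelled on the reflection that exchanges two of the three Schnyder trees, as used in~\cite[Section~5]{CFLM}; see~\cite{BMFR} for a related reflection of bipolar orientations with a boundary. We will need $\mu$ for arbitrary words $\omega$, and we use no result on planar maps.

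\section{Proof of Theorem~\ref{thm:simple}: Simple Walks}\label{sec:simple}

Let $\cE$, $\cA$ and $\cD$ be the unions over $r$ of the three families, a walk of length $2r$ having weight $z^rs^{\val}t^{\dr}$. We prove that $\cE\simeq\cD\simeq\cA$.

\subsection{Cutting off a wood}

For a binary word $\varepsilon$, let $\des(\varepsilon)$ be its number of factors $10$. Let $\cS_s(d,c)$ be the set of shuffles of $1^d$ and $0^c$, weighted by $s^{\des}$. Let $\cS_t(d,c)$ be the same set, weighted by $t^{\des}$. We identify words on $\{D,U\}$ with binary words by $D=1$ and $U=0$, so that $\des$ counts the factors $DU$.

\begin{lemma}\label{lem:cut}
Let $\omega$ be a word. For every $k\ge0$,
\begin{equation}\label{eq:cutR}
\bigsqcup_{d'}\Fill(\omega\,a^kb^{d'})\ \simeq\ \bigsqcup_{d,c}\Fill(\omega\,b^d)\times\Fill(a^kb^c)\times\cS_s(d,c),
\end{equation}
and for every $c\ge0$,
\begin{equation}\label{eq:cutL}
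\bigsqcup_{e'}\Fill(a^{e'}b^c\,\omega)\ \simeq\ \bigsqcup_{e,k}\Fill(a^e\,\omega)\times\Fill(a^kb^c)\times\cS_t(e,k).
\end{equation}
\end{lemma}

\begin{proof}
We first prove~\eqref{eq:cutR}. Let $G$ be a filling of $\omega\,a^kb^{d'}$. The part of its code that comes from $\omega$ is a prefix of a balanced word. Equivalently, the trees attached to $\omega$ form a filling $F$ of $\omega\,b^d$, where $d$ is the excess of opening brackets in that prefix.

The other $k$ trees give a Dyck path $Q_0$ with $k$ arches. Let $n$ be their total number of nodes, and let $i_1,\dots,i_n$ be their labels in preorder. We record these labels and $d'$ in the word
\[
R=D^{i_1}U\,D^{i_2}U\cdots D^{i_n}U\,D^{d'}.
\]
Let $\delta_q$ be the number of down-steps of $Q_0$ before its $q$th up-step. Given $F$ and $Q_0$, a word $R$ with $n$ letters $U$ comes from a filling exactly when it has $n+d$ letters $D$ and
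\begin{equation}\label{eq:ineq}
i_1+\dots+i_q\le d+\delta_q\qquad(1\le q\le n).
\end{equation}
Moreover $\wt(G)=\wt(F)\,z^ns^{\des(R)}t^{\dr(Q_0)}$, where $\dr(Q_0)$ counts the factors $UU$ of $Q_0$.

Write $R=\varepsilon R'$, where $\varepsilon$ is the longest prefix with exactly $d$ letters $D$. Then $R'$ is empty or begins with $D$. Let $c$ be the number of letters $U$ in $\varepsilon$, and set $P_0=U^cR'$. This path has $n$ steps of each kind, and its $q$th up-step is preceded by $\max(0,\,i_1+\dots+i_q-d)$ down-steps. By~\eqref{eq:compare}, condition~\eqref{eq:ineq} is equivalent to $P_0\ge Q_0$.

It follows that $R\mapsto(P_0,\varepsilon)$ is a bijection onto the pairs made of a Dyck path $P_0\ge Q_0$ and a word $\varepsilon\in\cS_s(d,c)$, where $c$ is the length of the first ascent of $P_0$. The inverse replaces this first ascent by $\varepsilon$. Since $R'$ does not begin with $U$, we have $\des(R)=\des(\varepsilon)+\des(P_0)$.

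Finally, reverse time in the excursion $(P_0,Q_0)$: read both paths backwards and exchange $U$ and $D$. This preserves the number of arches of the lower path and the number of valleys. It also preserves the number of double rises, since a Dyck path has as many factors $DD$ as $UU$. The first ascent of the upper path becomes its last descent. By Lemma~\ref{lem:encode}, the reversed excursion is thus a wood $H\in\Fill(a^kb^c)$, and $\wt(G)=\wt(F)\wt(H)\,s^{\des(\varepsilon)}$. The map $G\mapsto(F,H,\varepsilon)$ is the bijection~\eqref{eq:cutR}.

For~\eqref{eq:cutL}, apply $\mu$ to obtain a filling of $\omega^*a^cb^{e'}$. By~\eqref{eq:cutR}, it splits into a filling of $\omega^*b^e$, a filling of $a^cb^k$, and a shuffle of $1^e$ and $0^k$. Then apply $\mu$ to these two fillings.
\end{proof}

For every word $X$ on $\{a,b\}$, we now define four weighted sets:
\begin{align*}
\cT(X)&=\bigsqcup_{e,d}\Fill(a^eXb^d),\\
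\cL(X)&=\bigsqcup_{e,c,d}\Fill(a^e\,b^cX\,b^d)\times\cS_s(d,c),\\
\cR(X)&=\bigsqcup_{e,k,d}\Fill(a^e\,Xa^k\,b^d)\times\cS_t(e,k),\\
\cM(X)&=\bigsqcup_{e,d,k,c}\Fill(a^eXb^d)\times\Fill(a^kb^c)\times\cS_s(d,c)\times\cS_t(e,k).
\end{align*}
We view $\cT(X)$ as the part $c=0$ of $\cL(X)$, as the part $k=0$ of $\cR(X)$, and as the part $k=c=0$ of $\cM(X)$.

\begin{proposition}\label{prop:transfer}
For every word $X$, we have $\cL(X)\simeq\cM(X)\simeq\cR(X)$. These bijections are the identity on $\cT(X)$.
\end{proposition}

\begin{proof}
For $\cL(X)$, apply~\eqref{eq:cutL} with $\omega=Xb^d$, keeping the shuffle in $\cS_s(d,c)$. For $\cR(X)$, apply~\eqref{eq:cutR} with $\omega=a^eX$, keeping the shuffle in $\cS_t(e,k)$. On $\cT(X)$, the wood that is cut off is empty and the filling is unchanged.
\end{proof}

\subsection{From the quadrant to the diagonal}

Let $\emptyset$ be the empty word. An element of $\cR(\emptyset)$ is a wood with a binary word whose length is the number of arches of the lower path. An element of $\cL(\emptyset)$ is a wood with a binary word whose length is that of the last descent of the upper path. The following two encodings are essentially those in~\cite[Section~5.2]{CFLM}; we keep track of the weights.

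\begin{lemma}\label{lem:ED}
We have $\cE\simeq\cR(\emptyset)$ and $\cD\simeq\cL(\emptyset)$. In both cases, the excursions in the octant are sent to their woods in $\cT(\emptyset)$.
\end{lemma}

\begin{proof}
A walk $(P,Q)$ of $\cE$ amounts to the excursion $(P,|Q|)$ in the octant, together with a sign for each arch. List the signs \emph{from right to left} in a word $\eta$, with $1$ for a positive arch and $0$ for a negative one. Reflecting an arch does not change its number of factors $UU$. A factor $UU$ straddles two arches of $Q$ exactly when a negative arch is followed by a positive one. Hence $\dr(P,Q)=\dr(P,|Q|)+\des(\eta)$, and the valleys are unchanged.

For a walk $(P,Q)$ of $\cD_r$, the path $Q$ is a Dyck path with $r$ up-steps. Write $P=P'\varepsilon$, where $P'$ is the shortest prefix with $r$ up-steps. By~\eqref{eq:compare}, the condition $P\ge Q$ does not involve the letters of $\varepsilon$. So the walk amounts to the excursion $(P'D^{|\varepsilon|},Q)$ in the octant, together with an arbitrary binary word $\varepsilon$ of the length of its last descent. Passing from this excursion to the walk adds $\des(\varepsilon)$ valleys, and the double rises are unchanged.
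\end{proof}

Together with Proposition~\ref{prop:transfer}, this gives
\begin{equation}\label{eq:ED}
\cE\simeq\cR(\emptyset)\simeq\cM(\emptyset)\simeq\cL(\emptyset)\simeq\cD .
\end{equation}

\subsection{From the diagonal to the axis}

\begin{lemma}\label{lem:round}
For every word $X$,
\[
\cL(X)\ \simeq\ \cT(X)\ \sqcup\ \bigsqcup_{i,j}s^{[i>0]}t^{[j>0]}\,\cL(ab\,X\,b^ia^j).
\]
\end{lemma}

\begin{proof}
Take $(G,\varepsilon)$ in $\cL(X)$, with $G$ a filling of $a^eb^cXb^d$. If $c=0$, it lies in $\cT(X)$. Otherwise, write $\varepsilon=1^i0\,\varepsilon'$ and regroup the letters of the word as
\[
a^e\,b^{c}X\,b^d=a^e\,b^{c-1}\,(bXb^i)\,b^{d-i}.
\]
Then $(G,\varepsilon')$ is an element of $\cL(bXb^i)$, and every such element arises exactly once. Since $\des(\varepsilon)=[i>0]+\des(\varepsilon')$, we obtain
\begin{equation}\label{eq:stepL}
\cL(X)\simeq\cT(X)\sqcup\bigsqcup_i s^{[i>0]}\,\cL(bXb^i).
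\end{equation}

Next, let $Y$ be a word that begins with $b$. Take $(G,\eta)$ in $\cR(Y)$, with $G$ a filling of $a^eYa^kb^d$. A word that has a filling cannot begin with $b$, so $e\ge1$. We can therefore write $\eta=\eta'\,10^j$, and regroup the letters as
\[
a^e\,Ya^k\,b^d=a^{e-1}\,(aYa^j)\,a^{k-j}\,b^d.
\]
Then $(G,\eta')$ is an element of $\cR(aYa^j)$, and every such element arises exactly once. Since $\des(\eta)=\des(\eta')+[j>0]$, we obtain
\begin{equation}\label{eq:stepR}
\cR(Y)\simeq\bigsqcup_j t^{[j>0]}\,\cR(aYa^j).
\end{equation}

To conclude, apply~\eqref{eq:stepL}, and pass from $\cL(bXb^i)$ to $\cR(bXb^i)$ by Proposition~\ref{prop:transfer}. Then apply~\eqref{eq:stepR} with $Y=bXb^i$, and return from $\cR(abXb^ia^j)$ to $\cL(abXb^ia^j)$ by Proposition~\ref{prop:transfer} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Start from $\cD\simeq\cL(\emptyset)$, and apply Lemma~\ref{lem:round} repeatedly, until the current element lies in $\cT(X)$. After $m$ rounds, the word $X$ has the form
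\[
X=(ab)^m\,b^{i_1}a^{j_1}\cdots b^{i_m}a^{j_m}.
\]
The size $r$ of the filling does not change, and each letter $a$ carries at least one node. So there are at most $r$ rounds. As each round is bijective, we obtain
\[
\cD\simeq\bigsqcup_{m}\ \bigsqcup_{i_1,j_1,\dots,i_m,j_m}\Big(\prod_{l=1}^m s^{[i_l>0]}t^{[j_l>0]}\Big)\,
\cT\big((ab)^m\,b^{i_1}a^{j_1}\cdots b^{i_m}a^{j_m}\big).
\]
Now peel the $m$ displayed factors $ab$ by Lemma~\ref{lem:peel}. Each one is replaced by a block $b^ia^j$ and contributes $z\,s^{[i>0]}t^{[j>0]}$. Renumbering the $2m$ blocks from left to right gives
\[
\cD\simeq\bigsqcup_{m}\ z^m\bigsqcup_{i_1,j_1,\dots,i_{2m},j_{2m}}\Big(\prod_{l=1}^{2m} s^{[i_l>0]}t^{[j_l>0]}\Big)\,
\cT\big(b^{i_1}a^{j_1}\cdots b^{i_{2m}}a^{j_{2m}}\big).
\]
By Lemma~\ref{lem:encode}, the term of index $m$ is the set of walks in the octant ending at $(2m,0)$. A walk of length $2r$ receives the weight $z^m\cdot z^{r-m}s^{\val}t^{\dr}$. Since a walk of $\cA$ ends at an even abscissa, this proves $\cD\simeq\cA$, and~\eqref{eq:ED} gives $\cE\simeq\cD$.

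An excursion in the octant is sent to its wood in $\cT(\emptyset)$. It is fixed by Proposition~\ref{prop:transfer}, and undergoes no round. So it is fixed by both bijections.
\end{proof}

Table~\ref{tab:two} lists the bijections for $r=2$; we detail its last column. The excursion $NSEW$ has $P=UDUD$ and $Q=DUUD$. Its image in $\cM(\emptyset)$ consists of two one-node woods and the shuffles $\varepsilon=\eta=10$. In $\cL(\emptyset)$, this becomes the two-node tree filling $ab^2$, with $\varepsilon=10$. The corresponding walk is $(UUDU,UUDD)=EEWN$. One round, with $(i,j)=(1,0)$, leads to the same filling, now seen in $\cT(ab\,b)$. Peeling gives the blocks $b^0a^1$ and $b^1a^0$, which encode $EEWE$.

\begin{table}[ht]
\centering\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c*{10}{c}}
\toprule
$\cE_2$&$EEWW$&$ENSW$&$EWEW$&$NNSS$&$NEWS$&$NSNS$&$ENWS$&$NESW$&$EWNS$&$NSEW$\\
$\cD_2$&$EEWW$&$ENSW$&$EWEW$&$EENN$&$ENEN$&$EWEN$&$ENEW$&$EENW$&$ENSN$&$EEWN$\\
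$\cA_2$&$EEWW$&$ENSW$&$EWEW$&$EEEW$&$EEEE$&$EWEE$&$ENES$&$EENS$&$ENSE$&$EEWE$\\
\midrule
$s^{\val}t^{\dr}$&$t$&$1$&$s$&$t$&$1$&$s$&$1$&$t$&$s$&$st$\\
\bottomrule
\end{tabular}
\medskip
\caption{The bijections of Theorem~\ref{thm:simple} for walks of length $4$.}\label{tab:two}
\end{table}

\section{Proof of Theorem~\ref{thm:hes}: Hesitating Walks}\label{sec:hes}

\subsection{Transformation into simple walks with marked ascents}

A \emph{peak} of a simple walk $(P,Q)$ is a factor $UD$ of $P$, and an \emph{ascent} is a maximal run of up-steps of $P$. Each ascent leads to a peak, unless it reaches the end of the walk. A nonempty walk in the quadrant has $\val+1$ ascents, since $P$ begins with $U$.

As in~\cite[Section~4.2]{CFLM}, we delete the zero steps of a hesitating walk, and mark the peaks formed by its pairs of two nonzero steps. Distinct peaks are disjoint. Hence this is a bijection from hesitating walks to simple walks with an arbitrary set of marked peaks, and it preserves the set of visited points and the endpoint. A simple walk of length $\ell$ with $j$ marks corresponds to the half-length $\ell-j$.

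The additional idea is to allow a mark on an ascent that reaches the end of the walk. This accounts for the odd values of $\ell$.

\begin{lemma}\label{lem:marks}
Let $\cF_r$ be $\cE_r$, $\cA_r$ or $\cD_r$, for the family \textup{(i)}, \textup{(ii)} or \textup{(iii)} of Theorem~\ref{thm:hes} respectively. The hesitating walks of that family with half-length $n$ and $\lceil\ell/2\rceil=r$ are in bijection with the walks of $\cF_r$ with $2r-n$ marked ascents.
\end{lemma}

\begin{proof}
Pass to the simple walk $w$ of length $\ell$, and move each of its $\ell-n$ marks from a peak to the ascent leading to it. Note that $x-y$ has the parity of $\ell$ at the endpoint.

If $\ell=2r$, then $w\in\cF_r$. We obtain in this way all the markings of $2r-n$ ascents in which no marked ascent reaches the end of the walk. This settles family~(i), where $\ell$ is even and $P$ cannot end with $U$.

If $\ell=2r-1$, then $w$ ends at an odd abscissa on the axis in case~(ii), and on the line $x=y+1$ in case~(iii). Append a step $E$ in the first case, and a step $N$ in the second. The new walk is in $\cF_r$. Its last ascent reaches the end and is not marked yet; we mark it, which brings the number of marks to $2r-n$.

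Conversely, take a walk of $\cF_r$ in which a marked ascent reaches the end. Its last step is $E$ or $N$. Within the octant, the axis cannot be reached by $N$, and the diagonal cannot be reached by $E$. So this step is the one prescribed above, and removing it together with the last mark inverts the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hes}]
The bijections of Theorem~\ref{thm:simple} preserve $r$ and the number of valleys, hence the number of ascents. They extend to walks with marked ascents: the $q$th ascent of the image is marked if and only if the $q$th ascent of the original walk is. Lemma~\ref{lem:marks} then gives the theorem.
\end{proof}

\subsection{Vacillating walks}

In a \emph{vacillating} walk of half-length $n$, the steps of odd index are in $\{W,S,\zero\}$ and those of even index are in $\{E,N,\zero\}$. There are $2n$ steps, and no restriction on zero steps. For these walks, the ordinary diagonal plays the role of the thick one.

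\begin{corollary}\label{cor:vac}
For $n\ge1$, there is an explicit bijection between vacillating walks of half-length $n$ in the octant ending on the diagonal, and vacillating excursions of half-length $n$ in the quadrant. Both families have cardinality $\sum_{k=0}^{n-1}\binom{n-1}{k}B_{k+1}$.
\end{corollary}

\begin{proof}
We use the reduction of~\cite[Section~4.3]{CFLM}. The first step is necessarily $\zero$. Group the next $2n-2$ steps into pairs, and delete the pairs $(\zero,\zero)$. This gives a hesitating walk of some half-length $k$, and a $k$-subset of $\{1,\dots,n-1\}$ recording the pairs that were kept.

For an excursion in the quadrant, the last step is $\zero$, and the hesitating walk is any walk of family~(i). For a walk in the octant ending on the diagonal, the last step is $\zero$ or $N$. The hesitating walk is then any walk of family~(iii), and its endpoint determines the last step. Now apply Theorem~\ref{thm:hes}, keeping the subset.
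\end{proof}

The same numbers count $2$-coloured noncrossing set partitions; see~\cite{Mar,BTWZ,HPYZ}.

\section{A Narayana symmetry for the three families}\label{sec:narayana}

On Dyck paths of a given length, valleys and double rises are equidistributed; this is the symmetry of the Narayana numbers. It is extended to excursions in the octant in~\cite[Section~5.3]{CFLM}. The decomposition~\eqref{eq:ED} extends it further.

\begin{theorem}\label{thm:narayana}
Each of $\cE_r$, $\cA_r$ and $\cD_r$ carries an explicit involution which exchanges the number of valleys and the number of double rises, and which maps excursions in the octant to excursions in the octant.
\end{theorem}

\begin{proof}
An element of $\cM(\emptyset)$ is a quadruple $(F,H,\varepsilon,\eta)$ with
\[
F\in\Fill(a^eb^d),\qquad H\in\Fill(a^kb^c),\qquad\varepsilon\in\cS_s(d,c),\qquad\eta\in\cS_t(e,k).
\]
Since $\mu(F)\in\Fill(a^db^e)$ and $\mu(H)\in\Fill(a^cb^k)$, the quadruple $(\mu(F),\mu(H),\eta,\varepsilon)$ is again in $\cM(\emptyset)$. This defines an involution, which exchanges $s$ and $t$ in the weight and preserves the condition that $H$ is empty. We transport it to the three families by~\eqref{eq:ED} and Theorem~\ref{thm:simple}.
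\end{proof}

We end by noting that the most direct analogue of Theorem~\ref{thm:simple} in dimension three is false. Replace the octant by the chamber $\{x_1\ge x_2\ge x_3\ge0\}$, the quadrant by $\{x_1\ge0,\ x_2\ge x_3\ge0\}$, and the diagonal by the half-line of points $(m,m,0)$. In length $4$, there are $11$ excursions in the larger domain, and $11$ walks in the chamber ending on this half-line, but only $10$ ending on the $x_1$-axis. In length $6$, consider the walks with no negative step followed by a positive one. Sorted by their number of negative steps, those ending on the half-line number $5+10+11+6=32$, whereas there are $33$ such excursions in the larger domain.

\end{document}
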